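\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\varmem}{\textsf{var-mem}}
\newcommand{\HSP}{\mathsf{HSP}_{\rm fin}}
\newcommand{\EXPSPACE}{\textup{\texttt{EXPSPACE}}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathbf B}
\newcommand{\T}{\mathbf T}
\newcommand{\err}{\mathsf{err}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\cls}{\mathsf{close}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\set}{\mathsf{set}}

\begin{document}

\title[Pseudovariety membership for finite semigroups]{Pseudovariety membership for finite semigroups: transformations, identities and exponential space.}
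\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20M07, 68Q17; Secondary: 20M20, 08B05, 68Q70, 03C13}

\begin{abstract}
We determine how hard it can be to decide membership in the pseudovariety generated by a finite semigroup. The problem is \EXPSPACE-complete for the full transformation monoid on $m$ points, for every $m\geq 7$, and also for a finite aperiodic monoid. This meets the general upper bound for semigroups. It follows, without any complexity-theoretic assumption, that these pseudovarieties have no polynomial space membership algorithm and no definition in second order logic. We also show that identities of doubly exponential length are needed to witness non-membership.
\end{abstract}

\maketitle

\section{Introduction}
Finite semigroups are studied from two directions. Universal algebra classifies them by the identities they satisfy and automata theory by the languages they recognise, and the two classifications meet in the theory of pseudovarieties \cite{alm,eil}. In both settings, the first algorithmic question about a class is how to test membership in it. This article determines how hard that question can be for the class generated by a single finite semigroup.

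The \emph{pseudovariety} $\HSP(\M)$ generated by a finite semigroup $\M$ consists of the homomorphic images of subsemigroups of finite powers of $\M$. Equivalently, it consists of the finite semigroups satisfying every identity of $\M$. We use the notation of Ham and Jackson \cite{hamjac} for its membership problem.
\medskip

\noindent\fbox{\parbox{0.95\textwidth}{\noindent $\varmem(*,\M)$\\
Instance: a finite semigroup $\B$, given by its multiplication table.\\
Question: does $\B$ belong to $\HSP(\M)$?}}
\medskip

Let $\T_m$ denote the monoid of all transformations of an $m$-element set, and recall that a finite monoid is \emph{aperiodic} if its subgroups are trivial. Completeness will always refer to polynomial time many-one reductions.

\begin{thm}\label{thm:main}
The problem $\varmem(*,\M)$ is \EXPSPACE-complete
\begin{enumerate}
\item when $\M=\T_m$, for every $m\geq 7$, and
\item for some finite aperiodic monoid $\M$, which may be chosen to contain any prescribed finite aperiodic monoid.
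\end{enumerate}
This holds both in the signature of semigroups and in that of monoids.
\end{thm}

No finite semigroup has a harder problem, by the upper bound recalled in Proposition~\ref{pro:upper}. The proof is divided between three ``Toolkit'' sections and two ``Result'' sections. The toolkit is as follows.
\begin{itemize}
\item In Section~\ref{sec:cells} we express exponential space computation by commands broadcast to exponentially many five-state cells.
\item In Section~\ref{sec:automata} we turn automata into monoids of polynomial size, and give a criterion for \EXPSPACE-completeness.
\item In Section~\ref{sec:naming} we construct a pair of words that take different values in $\T_m$ under just one assignment, up to conjugacy.
\end{itemize}
The result sections verify the criterion in two different ways.
\begin{itemize}
\item In Section~\ref{sec:Tm} we treat $\T_m$, using all three toolkit sections.
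\item In Section~\ref{sec:aperiodic} we give the aperiodic example, which needs only the first two. Consequences for definability and for regular languages follow in Section~\ref{sec:cons}.
\end{itemize}

Since the case of $\T_m$ is the main one, we describe its proof here. An identity holds in $\T_m$ when no $m$-state automaton can tell its sides apart, and there are exponentially many such automata in the number of variables. We let some of them act as memory cells. The relevant identities have the form $UR\approx VR$, where $R$ spells out a purported accepting computation. The prefixes $U$ and $V$ put a cell into two different states, and $R$ merges these states unless the cell catches a false claim about its contents. The difficulty is that an identity must hold under \emph{every} assignment, and most assignments have nothing to do with the simulation. The prefixes $U,V$ and an initial part of $R$ are designed to dispose of all of these. Such words may be enormous, but the reduction never has to write them down.

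\subsection{Computational complexity.}
The question of efficient membership algorithms goes back at least to Problem~1 of Almeida \cite{alm} and Problem~3.11 of Kharlampovich and Sapir \cite{khasap}. For general finite algebras the worst case is known. Bergman and Slutzki \cite{berslu} gave a doubly exponential time algorithm, Sz\'ekely \cite{sze} found an \texttt{NP}-complete example, and Kozik \cite{koz07,koz09} found successively harder ones, ending with a 2\texttt{EXPTIME}-complete example.

For semigroups a wide gap remained. Jackson and McKenzie \cite{jacmck} gave the first \texttt{NP}-hard example, and Jackson \cite{jac:SAT} proved \texttt{NP}-hardness for the six-element Brandt monoid. Kl\'{\i}ma, Kunc and Pol\'ak \cite{KKP} gave co-\texttt{NP}-complete examples. Ham and Jackson \cite[\S\S1.1, 7]{hamjac} list these, together with a combination of the last two, as the known sources of intractability for semigroups. To our knowledge, no finite semigroup was previously known to have a \texttt{PSPACE}-hard problem, or one that is provably outside polynomial time.

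\subsection{Equational complexity.}
Let $\beta_\M(N)$ be the least $\ell$ such that every semigroup outside $\HSP(\M)$ with at most $N$ elements fails an identity $u\approx v$ of $\M$ with $|u|+|v|\leq\ell$. This is the \emph{equational complexity} of $\M$; see \cite{MSW,jac:low}. It is always at most doubly exponential, and our examples attain this level.

\begin{thm}\label{thm:beta}
For each of the monoids $\M$ constructed or named in Theorem~\textup{\ref{thm:main}} there is $c>0$ such that $\beta_\M(N)\geq 2^{2^{N^c}}$ for all large $N$.
\end{thm}

\subsection{Sources of the method.}
Using the coordinates of a direct power as the cells of a tape is due to McKenzie \cite{mck} and was brought to membership problems by Kozik \cite{koz07,koz09}. Having many small automata check one computation goes back to Kozen \cite{koz77}. Lifting a simple group to a minimal preimage is a standard device of finite semigroup theory \cite{RS}, and merging states one pair at a time is standard for synchronising automata. Controlling a substitution by counting the occurrences of a letter, as we do in Section~\ref{sec:aperiodic}, is familiar from Perkins \cite{per} and Jackson and Sapir \cite{jacsap}.

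\section{Preliminaries}
\subsection{Identities and languages}
We write $\varepsilon$ for the empty word and $\Syn(L)$ for the syntactic monoid of a regular language $L\subseteq Z^*$. This is the quotient of $Z^*$ in which $u$ and $v$ are identified when $pup'\in L\Leftrightarrow pvp'\in L$ for all words $p,p'$. It is also the transition monoid of the minimal automaton of $L$. By the theorems of Sch\"utzenberger and of McNaughton and Papert \cite{sch,mcnpap}, $\Syn(L)$ is aperiodic if and only if $L$ is definable in first order logic over words with their linear order. An NFA is a nondeterministic finite automaton and a DFA is a complete deterministic one.

\begin{lem}\label{lem:syn}
Let $L\subseteq Z^*$ be regular and let $\M$ be a finite monoid. In the signature of monoids, $\Syn(L)\in\HSP(\M)$ if and only if $\M$ satisfies no identity $u\approx v$ with $u\in L$ and $v\in Z^*\setminus L$.
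\end{lem}
\begin{proof}
Such an identity fails in $\Syn(L)$. If there is none, then $L$ is a union of classes of the congruence ``$\M\models u\approx v$'' on $Z^*$, so this congruence is contained in the syntactic congruence. Its quotient embeds in a finite power of $\M$ and maps onto $\Syn(L)$.
\end{proof}

\subsection{Transformations}
The monoid $\T_m$ acts on the right of an $m$-element set $\Omega$. The \emph{rank} of a map is the size of its image, and a map is \emph{singular} if it is not a permutation. For $x\neq y$, the \emph{elementary map} $[x\mapsto y]$ sends $x$ to $y$ and fixes all other points. Permutations and elementary maps generate $\T_m$. A subgroup of $\T_m$ acts faithfully on the image of its identity element.

We use the following facts about the alternating group $A_m$ for $m\geq7$; see \cite{dixmor}. It is simple and $4$-transitive. It is the only subgroup of index two in $S_m$ and the only proper nontrivial normal subgroup of $S_m$. Each of its automorphisms is conjugation by an element of $S_m$.

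\subsection{The upper bound}
The following is folklore, and the same proof applies to monoids.

\begin{pro}\label{pro:upper}
Given finite semigroups $\B$ and $\M$, it can be decided in exponential space whether $\B\in\HSP(\M)$. For fixed $\M$ we have $\beta_\M(N)\leq 2^{2^{O(N)}}$.
\end{pro}
\begin{proof}
Use the elements of $\B$ as variables. To a word $w\in B^+$ associate the pair consisting of its term function $M^B\to M$ and its product in $\B$. Then $\B\notin\HSP(\M)$ exactly when two words have the same term function but different products. A pair occupies exponential space and can be updated letter by letter. So the two words can be guessed in exponential space, and Savitch's theorem applies. A shortest word with a given pair is no longer than the number of pairs, which is at most $|B|\,|M|^{|M|^{|B|}}$.
\end{proof}

\section{Toolkit: computing with five-state cells}\label{sec:cells}
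A \emph{cell} is an automaton with states $0,1,\dot0,\dot1,\err$ and initial state $0$. In state $c\in\{0,1\}$ it is \emph{closed}, in state $\dot c$ it is \emph{open}, and in both cases its \emph{value} is $c$. Its alphabet $\Gamma$ has six letters, which act as follows.
\begin{align*}
\opn&=[0\mapsto\dot0][1\mapsto\dot1], & \set_0&=[\dot1\mapsto\dot0], & \chk_0&=[\dot1\mapsto\err],\\
\cls&=[\dot0\mapsto0][\dot1\mapsto1], & \set_1&=[\dot0\mapsto\dot1], & \chk_1&=[\dot0\mapsto\err].
\end{align*}
Every letter fixes $\err$.

For $k\geq1$ we consider one cell for each $b\in\{0,1\}^k$. A \emph{command} is a triple $(\gamma,i,\delta)\in\Gamma\times\{1,\dots,k\}\times\{0,1\}$. It applies $\gamma$ to every cell $b$ with $b_i=\delta$ and leaves the other cells alone. A word $W$ of commands \emph{fails at $b$} if it takes cell $b$ from $0$ to $\err$, and it is \emph{safe} if it fails nowhere. A \emph{program} is a number $k$, in unary, together with an NFA over the commands.

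By a \emph{machine} we mean a deterministic Turing machine with tape alphabet $\{0,1\}$, started at position $0$ of an all-zero cyclic tape of length $2^n$. Given a machine and $n$ in unary, it is \EXPSPACE-hard to decide whether the machine halts. Indeed, any exponential space algorithm can be recoded over $\{0,1\}$, given extra states that first write its input, and made to loop instead of rejecting.

\begin{lem}\label{lem:cells}
From a machine and $n\geq1$ in unary, one can construct in polynomial time a program that accepts a safe word if and only if the machine halts. The length of any safe accepted word is at least the number of steps of the machine.
\end{lem}
\begin{proof}
Put $k=n+1$. Given a \emph{direction} $j\leq k$, bits $a_i$ for $i\neq j$, and bits $c_0,c_1,c_0',c_1'$, consider the word
\begin{multline*}
(\opn,1,0)(\opn,1,1)\prod_{i\neq j}(\cls,i,1-a_i)\\
\cdot(\chk_{c_0},j,0)(\chk_{c_1},j,1)(\set_{c_0'},j,0)(\set_{c_1'},j,1).
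\end{multline*}
We call it an \emph{instruction} that \emph{requires} $(c_0,c_1)$ and \emph{writes} $(c_0',c_1')$. Suppose no cell is in state $\err$. The instruction opens all cells, then closes all except the two that agree with $a$ outside coordinate $j$. List these two in order of their $j$th bit. If their values are $(c_0,c_1)$, these are replaced by $(c_0',c_1')$ and no other value changes. Otherwise one of the two cells enters $\err$.

Identify $a\in\{0,1\}^n$ with the tape position $\sum_i a_i2^{i-1}$. Cell $(a,0)$ will hold the symbol at $a$, and cell $(a,1)$ will have value $1$ exactly when the head is at $a$. The NFA begins with the instruction of direction $k$ that has all $a_i=0$, requires $(0,0)$ and writes $(0,1)$. It keeps track of the state of the machine, and accepts on reaching a halting state. It simulates a step as follows.
\begin{enumerate}
\item Guess the scanned symbol $c$, and let $c'$ be the symbol that the machine then writes. Read an instruction of direction $k$, with arbitrary bits $a_i$, that requires $(c,1)$ and writes $(c',1)$.
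\item To move right, read instructions of directions $j=1,2,\dots$ in turn, each with $a_k=1$ and the other bits arbitrary. Each is of one of two kinds. The first kind requires $(0,1)$ and writes $(1,0)$, and the second requires $(1,0)$ and writes $(0,1)$. Stop after the first instruction of the second kind, or after $j=n$. To move left, exchange the roles of the two kinds.
\end{enumerate}
The NFA need not remember the arbitrary bits, so it has polynomial size.

After each instruction of a safe word, exactly one cell of the form $(a,1)$ has value $1$. Hence at each stage there is exactly one choice of $c$, of the arbitrary bits and of the kind of instruction that avoids $\err$. With these choices, (1) reads and overwrites the scanned symbol, and (2) adds or subtracts $1$ modulo $2^n$ from the head position. So the safe runs of the NFA follow the computation of the machine, using at least one instruction for each step.
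\end{proof}

\section{Toolkit: from automata to monoids}\label{sec:automata}
The transition monoid of an automaton can be exponentially large. We avoid this by writing the states into the words.

Let $\mathcal A$ be an NFA over an alphabet $X$, with state set $Q$ disjoint from $X$. We may assume that it has no $\varepsilon$-transitions and a single initial state $q_0$, which no transition enters. Put $Z=X\cup Q$, and let $F\subseteq Z^*$ be the set of words
\[
q_0a_1q_1a_2\cdots a_\ell q_\ell
\]
that spell accepting paths. The \emph{label} of such a word is $a_1\cdots a_\ell$. Suppose we are also given a set $Y$ with $Q\subseteq Y\subseteq Z$, a homomorphism $\eta$ from $Y^*$ to a finite monoid $\mathbf E$, and a subset $E_0\subseteq E$. Define
\begin{equation}\label{eq:L}
L=\eta^{-1}(E_0)\,F\ \subseteq\ Y^*F.
\end{equation}
A word in $Y^*F$ has only one factorisation $PR$ with $P\in Y^*$ and $R\in F$, because $R$ must begin at the last occurrence of $q_0$.

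Let $\mathbf D$ be the direct product of all aperiodic submonoids of $\T_4$. It is aperiodic, and it lies in $\HSP(\T_m)$ for $m\geq4$.

\begin{lem}\label{lem:format}
With this notation, the following hold.
\begin{enumerate}
\item For fixed $\mathbf E$, the monoid $\Syn(L)$, its generators and the image of $L$ in it can be computed in polynomial time.
\item If $\mathbf D\models u\approx v$ and $u\in Y^*F$, where $v\in Z^*$, then $v\in Y^*F$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a word \emph{bad} if it consists of two letters of $Q$, or of two letters of $X$, or is a word $qaq'\in QXQ$ that is not a transition. Then $F$ consists of the words that begin with $q_0$, end with an accepting state and have no bad factor. The \emph{tail} of a word is its suffix beginning at the last $q_0$, or the whole word if $q_0$ does not occur. The remaining prefix is its \emph{head}.

(1) Adjoin a new zero to $\mathbf E$, and extend $\eta$ to $Z^*$ by sending the letters outside $Y$ to zero. The \emph{record} of a word consists of
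\begin{itemize}
\item whether $q_0$ occurs, and the values of $\eta$ on the head and on the tail;
\item whether the tail has a bad factor;
\item the first two and last two letters of the tail, or the whole tail if it is shorter than two letters.
\end{itemize}
Membership in $L$ depends only on the record. The record of a product can be computed from those of its factors, since bad words have length at most three. So the records of words form a monoid of size $O(|Z|^4)$ that recognises $L$. It can be generated from the records of the letters in polynomial time. Its quotient $\Syn(L)$ is then found by comparing elements in all contexts.

(2) The language $Y^*F$ is a Boolean combination of the languages given by the following conditions:
\begin{itemize}
\item $q_0$ occurs;
\item a letter outside $Y$ occurs before some occurrence of $q_0$;
\item the last letter is an accepting state;
\item the tail contains $f$, for a given bad word $f$.
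\end{itemize}
Each is first order definable and is accepted by a DFA with at most four states. For the last one, take the usual DFA for $Z^*fZ^*$, which has $|f|+1$ states, and let it restart just before reading each $q_0$. So each of these languages has a syntactic monoid isomorphic to an aperiodic submonoid of $\T_4$. That monoid satisfies $u\approx v$, so the language contains both or neither of $u,v$.
\end{proof}

\begin{defn}\label{defn:int}
A finite monoid $\M$ \emph{interprets programs} if, for some fixed $\mathbf E$, one can construct in polynomial time from each program $\mathcal C$ the data for a language $L\subseteq Z^*$ of the form \eqref{eq:L} with the following properties.
\begin{enumerate}
\item[(A)] If $\mathcal C$ accepts a safe word, then $\M\models u\approx v$ for some nonempty words $u\in L$ and $v\in Z^*\setminus L$.
\item[(B)] If $\M\models u\approx v$ with $u\in L$ and $v\in Z^*\setminus L$, then $\mathcal C$ accepts a safe word of length at most $|u|$.
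\end{enumerate}
\end{defn}

\begin{pro}\label{pro:criterion}
If $\M$ interprets programs, then $\varmem(*,\M)$ is \EXPSPACE-complete in the signatures of both semigroups and monoids. Moreover, there is $c>0$ with $\beta_\M(N)\geq2^{2^{N^c}}$ for all large $N$.
\end{pro}
\begin{proof}
By Lemma~\ref{lem:syn}, $\Syn(L)\notin\HSP(\M)$ if and only if $\mathcal C$ accepts a safe word. The signature does not matter: membership as a monoid implies membership as a semigroup, and the identity in (A) is a semigroup identity. As \EXPSPACE\ is closed under complementation, Lemmas~\ref{lem:cells} and~\ref{lem:format}(1) give hardness. Proposition~\ref{pro:upper} gives completeness.

For the second claim, fix a machine that keeps a binary counter in alternate tape positions, uses the others to mark the origin, and halts on overflow. On a tape of length $2^n$ it takes at least $2^{2^{n-1}}$ steps. Let $L_n$ be the resulting language and $\B_n=\Syn(L_n)$. Then $\B_n\notin\HSP(\M)$, and $|B_n|$ is bounded by a polynomial in $n$.

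Suppose an identity of $\M$ of length $\ell$ fails in $\B_n$. Every element of $\B_n$ is represented by a word of length less than $|B_n|$. Substituting such words for the variables, and adding a separating context of two such words, gives an identity $u\approx v$ of $\M$ with $u\in L_n$, $v\notin L_n$ and $|u|\leq(\ell+2)|B_n|$. By (B) and Lemma~\ref{lem:cells},
\[
(\ell+2)|B_n|\geq2^{2^{n-1}}.
\]
Since $\beta_\M$ is nondecreasing, the claim follows.
\end{proof}

\section{Toolkit: naming the elements of $\T_m$}\label{sec:naming}
Identities contain no constants. The next lemma lets us proceed as though they did. Two homomorphisms $\psi,\psi'\colon Y^*\to\T_m$ are \emph{conjugate} if there is $g\in S_m$ with $\psi'(w)=g^{-1}\psi(w)g$ for all $w$. Conjugate homomorphisms identify the same pairs of words.

\begin{lem}\label{lem:naming}
Let $m\geq7$, let $Y$ be a finite alphabet, and let $\eta\colon Y^*\to\T_m$ be a surjective homomorphism sending each letter to a map of rank at least $m-1$. Let $p,p'\in\Omega$ be distinct. Then there are $U,V\in Y^*$ such that
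\begin{enumerate}
\item $\eta(U)$ and $\eta(V)$ are the constant maps with values $p$ and $p'$;
\item every homomorphism $\psi\colon Y^*\to\T_m$ with $\psi(U)\neq\psi(V)$ is conjugate to $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
\noindent{\bf Step 1: words for the even permutations.}
Let $\Psi$ be the finite set of all homomorphisms $Y^*\to\T_m$, and let $\mathbf F$ be the image of $Y^*$ in $\T_m^{\Psi}$. Every $\psi\in\Psi$ factors through $\mathbf F$, and we keep the same name for the induced map. Choose a subsemigroup $G$ of $\mathbf F$ that is minimal subject to $\eta(G)=A_m$. If $e$ is an idempotent in the minimal ideal of $G$, then $eGe$ is a group and $\eta(eGe)=A_m$. So $G=eGe$ is a group.

Let $\psi\in\Psi$, and let $K$ be the kernel of the group homomorphism $G\to\psi(G)$. Then $\eta(K)$ is normal in $A_m$, which leaves two possibilities.

If $\eta(K)=A_m$, then $K=G$ by minimality, and so $\psi$ is constant on $G$. In this case we call $\psi$ \emph{blind}.

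Otherwise $\eta(K)$ is trivial, and $\eta|_G$ is the composite of $\psi|_G$ with a surjection $\psi(G)\to A_m$. The group $\psi(G)$ then has order at least $m!/2>(m-1)!$, so it consists of permutations and equals $A_m$ or $S_m$. As $A_m$ is not a quotient of $S_m$, the surjection is an automorphism of $A_m$, and hence is conjugation by an element of $S_m$. Thus some conjugate of $\psi$ agrees with $\eta$ on $G$. We call a homomorphism \emph{aligned} if it agrees with $\eta$ on $G$.

For (2) it is now enough that $\psi(U)=\psi(V)$ whenever $\psi$ is blind, or is aligned and different from $\eta$. For each $g\in A_m$ choose a word $\widehat g$ that represents an element of $G$ and has $\eta(\widehat g)=g$. If $\psi$ is aligned then $\psi(\widehat g)=g$, while if $\psi$ is blind then $\psi(\widehat g)$ does not depend on $g$.
\medskip

\noindent{\bf Step 2: an initial pair.}
Choose $y\in Y$ with $\eta(y)$ singular, and choose $g\in A_m$ that does not preserve the image of $\eta(y^{m!})$. Put
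\[
U_0=\widehat g\;y^{m!}\;\widehat{g^{-1}},\qquad V_0=\widehat 1\;y^{m!}\;\widehat 1.
\]
The maps $\eta(U_0)$ and $\eta(V_0)$ have different images, so $\omega\eta(U_0)\neq\omega\eta(V_0)$ for some $\omega\in\Omega$. If $\psi$ is blind then $\psi(U_0)=\psi(V_0)$. If $\psi$ is aligned and sends every letter to a permutation, then $\psi(U_0)=1=\psi(V_0)$.

Let $\Psi_1$ consist of the remaining cases: the aligned $\psi\neq\eta$ that send some letter to a singular map.
\medskip

\noindent{\bf Step 3: merging one pair and not another.}
We claim that for $\psi\in\Psi_1$ and two-element sets $I,J\subseteq\Omega$, there is a word $w$ with $|I\eta(w)|=2$ and $|J\psi(w)|=1$.

First suppose that $I\neq J$, and fix $i\in I\setminus J$. Choose a letter $y$ and distinct points $s,t$ with $s\psi(y)=t\psi(y)$. Assign distinct images to the at most three points of $(I\cup J)\setminus\{i\}$, so that $J$ goes to $\{s,t\}$. By $4$-transitivity this extends to some $g\in A_m$ with $ig$ equal to any one of the at least $m-3$ unused points. These choices give different sets $Ig$. Since $\eta(y)$ has rank at least $m-1$, it collapses at most one of them. So $w=\widehat g\,y$ works for a suitable $g$.

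Now suppose that $I=J$. Choose a letter $y$ and a point $s$ with $s\psi(y)\neq s\eta(y)$. As $\eta(y)$ has rank at least three, there is a point $t$ with $t\eta(y)\notin\{s\eta(y),s\psi(y)\}$. Take $g\in A_m$ with $Ig=\{s,t\}$. Then $I\eta(\widehat g\,y)$ has two elements and omits $s\psi(y)$, whereas $J\psi(\widehat g\,y)$ contains $s\psi(y)$. Either the latter set is a singleton and we are done, or we continue with the previous case.
\medskip

\noindent{\bf Step 4: conclusion.}
Start with $U=U_0$ and $V=V_0$, and go through the finitely many pairs $(\psi,x)\in\Psi_1\times\Omega$. Whenever $x\psi(U)\neq x\psi(V)$, apply Step 3 to
\[
I=\{\omega\eta(U),\omega\eta(V)\},\qquad J=\{x\psi(U),x\psi(V)\},
\]
and append the resulting word to both $U$ and $V$. A common suffix preserves every equality already obtained. So at the end (2) holds, and still $\omega\eta(U)\neq\omega\eta(V)$.

Finally, use the surjectivity of $\eta$. Add a common prefix whose value is the constant map to $\omega$, and a common suffix whose value sends $\omega\eta(U)$ to $p$ and $\omega\eta(V)$ to $p'$. This gives (1) and preserves (2).
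\end{proof}

\section{Membership for the full transformation monoid}\label{sec:Tm}
By Proposition~\ref{pro:criterion}, the next result gives Theorem~\ref{thm:main}(1) and the corresponding case of Theorem~\ref{thm:beta}.

\begin{thm}\label{thm:Tm}
For every $m\geq7$, the monoid $\T_m$ interprets programs.
\end{thm}
\begin{proof}
Regard the five states of a cell as points of $\Omega$, and choose two further points $\bot$ and $\star$. Let $\tau$ be the transposition of $0$ and $\star$, and let $H$ be the group of permutations fixing both $0$ and $\star$.

Let $\mathcal C$ be a program with parameter $k$. Let $C$ be the set of permutations and elementary maps of $\Omega$, regarded as letters, and put $X=C\cup\{d_1,\dots,d_k\}$. A \emph{valuation} is a homomorphism $\theta\colon X^*\to\T_m$ sending each letter of $C$ to the map that it names. For $b\in\{0,1\}^k$, let $\theta_b$ be the valuation with $\theta_b(d_i)=\tau^{b_i}$.
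\medskip

\noindent{\bf Commands.}
Let $x,y\in\Omega\setminus\{\star\}$ be distinct, and choose a permutation $g$ fixing $\star$ with $xg=0$. For $i\leq k$ and $\delta\in\{0,1\}$, consider the seven-letter word
\[
g\ \ \tau^{1-\delta}\ \ d_i\ \ [\star\mapsto yg]\ \ d_i\ \ \tau^{1-\delta}\ \ g^{-1}.
\]
If $b_i=\delta$, then its value under $\theta_b$ is
\[
g\tau[\star\mapsto yg]\tau g^{-1}=g[0\mapsto yg]g^{-1}=[x\mapsto y].
\]
If $b_i\neq\delta$, then its value is $[\star\mapsto y]$, which fixes every point except $\star$.

Each letter of $\Gamma$ is a product of one or two elementary maps on the cell states. So we may encode each command $(\gamma,i,\delta)$ by one or two of these words. Write $\widetilde W\in X^*$ for the resulting encoding of a command word $W$. Then $\theta_b(\widetilde W)$ fixes $\bot$, and acts on the five cell states exactly as $W$ acts on cell $b$.
\medskip

\noindent{\bf Tests.}
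A \emph{test} is a word of one of the two forms
\[
[x\mapsto y]\quad(x\notin\{0,\bot\}),\qquad\qquad g\,d_i\,h\,d_i\,h^{-1}g^{-1}\quad(g\in S_m,\ h\in H,\ i\leq k).
\]
Since $\tau$ commutes with $H$, every test fixes $0$ and $\bot$ under every $\theta_b$.
\medskip

\noindent{\bf Claim.} There is a product $S$ of tests such that $0\,\theta(S)=\bot\,\theta(S)$ for every valuation $\theta$ that is not of the form $\theta_b$.

\begin{proof}[Proof of the Claim.]
There are finitely many valuations, and merged points stay merged. So it suffices to show that, for each such $\theta$, any two-element set $J$ is collapsed by some product of tests. If $J\neq\{0,\bot\}$, then $J=\{x,y\}$ with $x\notin\{0,\bot\}$, and $[x\mapsto y]$ collapses it. It remains to find a test that does not map $\{0,\bot\}$ onto itself.

Suppose that $\theta(d_ihd_ih^{-1})=1$ for all $i$ and all $h\in H$. Taking $h=1$ shows that $\theta(d_i)$ is a permutation of order at most two, and it then commutes with all of $H$. The centraliser of $H$ in $S_m$ is $\{1,\tau\}$, so $\theta$ is some $\theta_b$, contrary to assumption.

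Hence some $f=\theta(d_ihd_ih^{-1})$ moves a point $x$. Choose a two-element set $J'$ containing $x$ but not $xf$, so that $J'f\neq J'$. If $g\in S_m$ sends $\{0,\bot\}$ to $J'$, then $gfg^{-1}$ does not map $\{0,\bot\}$ onto itself.
\end{proof}

\noindent{\bf The language.}
Fix words $w_{\rm in},w_{\rm out}\in C^*$ with the following values. The word $w_{\rm in}$ fixes $0$ and sends all other points to $\bot$. The word $w_{\rm out}$ fixes $\err$ and sends all other points to $\bot$. Let $\mathcal A$ be an NFA accepting exactly the words
\begin{equation}\label{eq:label}
w_{\rm in}\,S'\,\widetilde W\,w_{\rm out},
\end{equation}
where $S'$ is any product of tests and $W$ is accepted by $\mathcal C$. As $m$ is fixed, there are $O(k)$ tests, and $\mathcal A$ can be constructed in polynomial time. Note that every word \eqref{eq:label} sends every point other than $0$ to $\bot$, under every $\theta_b$.

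Use the notation of Section~\ref{sec:automata}, with $Y=C\cup Q$ and $\mathbf E=\T_m$. Let $\eta$ send each letter of $C$ to the map it names, and each letter of $Q$ to the identity. Put $E_0=\{h\in\T_m\mid 0h=0\}$, and define $L$ by \eqref{eq:L}.
\medskip

\noindent{\bf Property (A).}
Let $W$ be a safe word accepted by $\mathcal C$. Choose $R\in F$ with label $w_{\rm in}S\widetilde Ww_{\rm out}$, where $S$ comes from the Claim. Apply Lemma~\ref{lem:naming} to $\eta$, with $p=0$ and $p'=\bot$, to obtain $U$ and $V$. Then $UR\in L$, and $VR\notin L$ by uniqueness of the factorisation in $Y^*F$. We show that $\T_m\models UR\approx VR$.

Let $\psi\colon Z^*\to\T_m$ be a homomorphism. If $\psi(U)=\psi(V)$ there is nothing to prove. Otherwise we may conjugate $\psi$ so that it agrees with $\eta$ on $Y$. Then $\psi$ sends the letters of $Q$ to the identity and restricts to a valuation $\theta$ on $X^*$. The maps $\psi(UR)$ and $\psi(VR)$ are constant, and their values are the images of $0$ and $\bot$ under $\theta(w_{\rm in}S\widetilde Ww_{\rm out})$.

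The word $w_{\rm in}$ fixes both points. If $\theta$ is not of the form $\theta_b$, then $S$ merges them. If $\theta=\theta_b$, then $S$ fixes both, and $\widetilde W$ fixes $\bot$ and takes $0$ to a state other than $\err$, because $W$ is safe. Then $w_{\rm out}$ sends both to $\bot$. In every case $\psi(UR)=\psi(VR)$.
\medskip

\noindent{\bf Property (B).}
Suppose that $\T_m\models u\approx v$, where $u=PR\in L$ and $v\notin L$. Write the label of $R$ in the form \eqref{eq:label}. Since $|W|\leq|u|$, it suffices to show that $W$ is safe.

By Lemma~\ref{lem:format}(2) we have $v=P'R'$ with $P'\in Y^*$ and $R'\in F$. As $v\notin L$, we have $0\,\eta(P')\neq0$. Given $b$, let $\psi\colon Z^*\to\T_m$ agree with $\eta$ on $Y$ and with $\theta_b$ on $X$. The label of $R'$ has the form \eqref{eq:label}, so $0\,\psi(v)=\bot$. Hence $0\,\psi(u)=\bot$. On the other hand $0\,\eta(P)=0$, so if $W$ failed at $b$ we would have $0\,\psi(u)=\err$. Thus $W$ fails nowhere.
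\end{proof}

\section{An aperiodic monoid with \texttt{EXPSPACE}-complete membership}\label{sec:aperiodic}
The alternating group was essential to Lemma~\ref{lem:naming}, but groups are not the cause of the hardness. We now replace that lemma by a counting argument. Together with Proposition~\ref{pro:criterion}, the next result completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:beta}.

\begin{thm}\label{thm:aperiodic}
Every finite aperiodic monoid $\mathbf N$ embeds in a finite aperiodic monoid that interprets programs.
\end{thm}
\begin{proof}
\noindent{\bf The monoid.}
Let $\Delta=\Gamma\cup\{\sharp,z\}$. Call a position of a word over $\Delta$ \emph{live} if it carries a letter of $\Gamma$ and is not immediately followed by $z$. Let $K$ consist of the words whose live letters, read in order, take a cell from $0$ to $\err$.

The language $K$ is first order definable. Say that a position is \emph{open} if the last earlier live position carrying $\opn$ or $\cls$ exists and carries $\opn$. Say that its \emph{value} is $c$ if the last earlier live open position carrying $\set_0$ or $\set_1$ carries $\set_c$, and that its value is $0$ if there is no such position. These first order notions describe the state of the cell up to the first error. So a word is in $K$ exactly when some live open position carries $\chk_c$ and has value $1-c$.

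List $\Gamma\cup\{\sharp\}$ as $\gamma_1,\dots,\gamma_7$, and define ten first order languages over $\Delta$:
\[
K_j=\{\gamma_j\}\quad(j\leq7),\qquad K_8=z^*,\qquad K_9=(\sharp z)^*,\qquad K_{10}=K.
\]
Choose $e\geq2$ so that $\mathbf N$, $\mathbf D$ and all the monoids $\Syn(K_j)$ satisfy $x^e\approx x^{e+1}$. With a new letter $\alpha$, put
\[
J=\alpha^e\,K_1\,\alpha\,K_2\,\alpha\cdots K_{10}\,\alpha,\qquad\qquad\M=\mathbf N\times\mathbf D\times\Syn(J).
\]
The language $J$ is first order definable, so $\M$ is aperiodic, and it contains a copy of $\mathbf N$. Every word in $J$ has exactly $e+10$ occurrences of $\alpha$.
\medskip

\noindent{\bf The language.}
Let $\mathcal C$ be a program with parameter $k$, and put
\[
X=\Gamma\cup\{\sharp,x\}\cup\{d_{i,\delta}\mid i\leq k,\ \delta\in\{0,1\}\}.
\]
Encode the command $(\gamma,i,\delta)$ by $\gamma\,d_{i,\delta}$. In this proof, $\widetilde W$ denotes the resulting encoding of $W$. For $b\in\{0,1\}^k$, let $\varphi_b$ be the substitution that fixes $\Gamma\cup\{\sharp\}$ and sends $d_{i,\delta}$ to $\varepsilon$ if $b_i=\delta$ and to $z$ otherwise. Then
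\begin{equation}\label{eq:K}
\varphi_b(\widetilde W)\in K\quad\Longleftrightarrow\quad W\text{ fails at }b.
\end{equation}
Define
\[
W_j=\gamma_j\quad(j\leq7),\qquad W_8=\prod_{i\leq k}d_{i,0}d_{i,1},\qquad W_9=\prod_{i\leq k}\sharp\,d_{i,0}d_{i,1}.
\]
A substitution $\varphi$ of words over $\Delta$ for the letters of $X\setminus\{x\}$ satisfies $\varphi(W_j)\in K_j$ for all $j\leq9$ if and only if it is some $\varphi_b$. Indeed, the first seven conditions fix $\Gamma\cup\{\sharp\}$, the eighth puts each $\varphi(d_{i,\delta})$ in $z^*$, and the ninth then says that $\varphi(d_{i,0}d_{i,1})=z$ for each $i$.

Let $\mathcal A$ be an NFA, constructed in polynomial time, that accepts exactly the words
\begin{equation}\label{eq:label2}
W_1\,x\,W_2\,x\cdots W_9\,x\,\widetilde W\,x
\end{equation}
with $W$ accepted by $\mathcal C$. Put $Y=Q\cup\{x\}$, let $\eta$ count the occurrences of $x$ up to the threshold $e+1$, and let $E_0=\{e\}$. Thus $L$ consists of the words $PR$ with $R\in F$ and with $P\in Y^*$ containing $x$ exactly $e$ times.
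\medskip

\noindent{\bf Property (A).}
Let $W$ be a safe word accepted by $\mathcal C$, and let $R\in F$ have label \eqref{eq:label2}. Let $\bar q$ be a word listing all of $Q$, and put
\[
u=\bar q\,x^eR\in L,\qquad v=\bar q\,x^{e+1}R\notin L.
\]
Both $\mathbf N$ and $\mathbf D$ satisfy $u\approx v$. For $\Syn(J)$ we must show that $p\varphi(u)p'\in J$ if and only if $p\varphi(v)p'\in J$, for all homomorphisms $\varphi\colon Z^*\to(\Delta\cup\{\alpha\})^*$ and all words $p,p'$.

Suppose first that $\alpha$ does not occur in $\varphi(x)$, and cut both words at the occurrences of $\alpha$. They have the same pieces, except that in one piece $\varphi(x)^e$ is replaced by $\varphi(x)^{e+1}$. By the choice of $e$, this affects neither whether the piece is empty nor whether it lies in any given $K_j$. So both or neither of the words lie in $J$.

Now suppose that $\alpha$ occurs in $\varphi(x)$. As $x$ occurs $e+11$ times in $v$, we have $p\varphi(v)p'\notin J$. Assume for a contradiction that $p\varphi(u)p'\in J$. As $x$ occurs $e+10$ times in $u$, we have $\varphi(x)=s\alpha t$ with $s,t\in\Delta^*$, and $\alpha$ occurs neither in $p,p'$ nor in the image of any other letter of $u$. Words in $J$ begin with $\alpha\alpha$, so $p\varphi(\bar q)s=\varepsilon$ and $ts=\varepsilon$. Thus $\varphi(x)=\alpha$ and $\varphi$ erases $Q$. It follows that $\varphi(W_j)\in K_j$ for $j\leq9$ and that $\varphi(\widetilde W)\in K$. So $\varphi$ agrees with some $\varphi_b$ on $X\setminus\{x\}$, and \eqref{eq:K} contradicts the safety of $W$.
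\medskip

\noindent{\bf Property (B).}
Suppose that $\M\models u\approx v$, where $u=PR\in L$ has $R$ labelled by \eqref{eq:label2}, and $v\notin L$. By Lemma~\ref{lem:format}(2), $v=P'R'$ with $P'\in Y^*$ and $R'\in F$. There are exactly ten occurrences of $x$ in $R'$, and the number in $P'$ is not $e$.

Given $b$, extend $\varphi_b$ by sending $x$ to $\alpha$ and erasing $Q$. The number of occurrences of $\alpha$ in $\varphi_b(v)$ is not $e+10$, so $\varphi_b(v)\notin J$. As $\Syn(J)\models u\approx v$, we also have $\varphi_b(u)\notin J$. But $\varphi_b(P)=\alpha^e$ and $\varphi_b(W_j)\in K_j$ for $j\leq9$, so $\varphi_b(\widetilde W)\notin K$. By \eqref{eq:K}, $W$ is safe, and $|W|\leq|u|$.
\end{proof}

\section{Consequences for definability and regular languages}\label{sec:cons}
Ham and Jackson \cite{hamjac} call for a closer study of first order definability for pseudovarieties of well known finite semigroups. For large transformation monoids, much stronger logics fail as well.

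\begin{cor}
Let $\M$ be one of the monoids of Theorem~\textup{\ref{thm:main}}. Then membership in $\HSP(\M)$ cannot be decided in polynomial space, and $\HSP(\M)$ is not definable amongst finite semigroups by a sentence of second order logic.
\end{cor}
\begin{proof}
By the space hierarchy theorem, no \EXPSPACE-hard problem lies in \texttt{PSPACE}. A fixed second order sentence can be evaluated in polynomial space.
\end{proof}

\begin{cor}
It is \EXPSPACE-complete to decide whether two given finite semigroups satisfy the same identities, even when both are aperiodic and one is fixed.
\end{cor}
\begin{proof}
Proposition~\ref{pro:upper} gives the upper bound. Let $\M$ be the monoid of Theorem~\ref{thm:aperiodic}. Then $\B\in\HSP(\M)$ if and only if $\M$ and $\M\times\B$ satisfy the same identities. Inputs $\B$ that are not aperiodic lie outside $\HSP(\M)$ and can be recognised in polynomial time, so the problem stays hard for aperiodic $\B$.
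\end{proof}

\begin{cor}
Fix $m\geq7$. Given a DFA over an arbitrary finite alphabet, it is \EXPSPACE-complete to decide whether its language is a Boolean combination of languages accepted by DFAs with $m$ states.
\end{cor}
\begin{proof}
Two words are accepted by the same $m$-state DFAs exactly when they form an identity of $\T_m$, and there are finitely many such DFAs over a given alphabet. So $L$ is such a Boolean combination if and only if $\T_m$ satisfies no identity $u\approx v$ with $u\in L$ and $v\notin L$. Such a pair can be guessed in exponential space, as in Proposition~\ref{pro:upper}. Hardness follows from Lemma~\ref{lem:cells} and Theorem~\ref{thm:Tm}, since Lemma~\ref{lem:format}(1) provides a DFA for $L$ in polynomial time.
\end{proof}

The proof of Theorem~\ref{thm:Tm} uses seven distinct points, and Lemma~\ref{lem:naming} uses the absence of an exceptional automorphism of $A_m$. We have also made no attempt to keep the aperiodic example small. So the smallest cases are not settled here.

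\begin{question}
What is the complexity of $\varmem(*,\T_m)$ for $3\leq m\leq6$? What is the least size of a semigroup $\M$ for which $\varmem(*,\M)$ is \EXPSPACE-complete?
\end{question}

\end{document}
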